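\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asmpt}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\P}{\mathfrak{P}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textsf{\textbf{Fourier integral operators with rough complex phases and
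thin-slab approximation of hyperbolic equations: convergence down to Lipschitz
symbols}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a smooth first-order symbol with $\Re a\geq0$, Le Rousseau represented the
solution operator of $\d_z+a(z,x,D_x)$ as a limit of products of Fourier
integral operators with complex phases. We show that the threshold for this
representation is Lipschitz regularity in $x$. For symbols of class $C^r$, $r>1$,
the products are stable in Sobolev spaces and converge at the optimal rate, of
order one. For Lipschitz symbols the Cauchy problem is well posed, and the
products converge, with an arbitrarily small loss. Below Lipschitz regularity
stability fails. The proofs rest on two estimates for phases with non-negative
imaginary part: the $L^2$ continuity theorem of Melin and Sj\"ostrand holds for
phases of class $C^r$ in $x$, $r>1$, and it holds with a subpolynomial loss for
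Lipschitz phases close to that of the identity.\\

\noindent
\emph{AMS 2020 subject classification: 35S30, 35S10, 42B20, 35R05, 86A15.}
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
\d_z u+a(z,x,D_x)u&=0,\quad 0<z\leq Z,\label{eq:cp1}\\
u|_{z=0}&=u_0,\label{eq:cp2}
\end{align}
where $x\in\R^n$ and $D_x=-i\d_x$. The symbol $a$ is scalar, of order one, and
satisfies $\Re a\geq0$. It is smooth in $\xi$ but has little regularity in
$(z,x)$. If $a$ does not depend on $x$, the solution is carried from $z$ to $z'$
by the operator
\begin{equation}\label{eq:G0}
\G_{(z',z)}u(x)=(2\pi)^{-n}\int
\exp\Big[ix\cdot\xi-\int_z^{z'}a(t,x,\xi)\,dt\Big]\hat u(\xi)\,d\xi .
\end{equation}
For general $a$ the same formula defines the \emph{thin-slab propagator}, a
Fourier integral operator (FIO) with complex phase. One may also replace the inner
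integral by $(z'-z)a(z,x,\xi)$. To a subdivision
$\P=\{0=z_0<\dots<z_N=Z\}$ with largest step $\Delta_\P$ one associates the product
\begin{equation}\label{eq:W}
\W_{\P,z}=\G_{(z,z_k)}\G_{(z_k,z_{k-1})}\cdots\G_{(z_1,z_0)},
\qquad z_k\leq z\leq z_{k+1}.
\end{equation}
Le Rousseau \cite{LR1} proved that, if $a$ is smooth in $x$, these products
converge to the solution operator $U(z,0)$ in $L(H^{s+1},H^s)$, with an error
$O(\Delta_\P^{1/2})$.

Such products are used in seismic imaging to continue a wavefield in depth
\cite{dHLRW}. There \eqref{eq:cp1} is a one-way wave equation. The imaginary part
of $a$ is determined by the wave speed, and the real part is a damping that
vanishes on part of phase space \cite{Stolk}. Formula \eqref{eq:G0} involves no
derivative of the wave speed and no ray tracing, so it can be applied in media
that are far from smooth. The analysis of \cite{LR1}, in contrast, uses the
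calculus of symbols of type $(\frac12,\frac12)$ and needs many derivatives in
$x$. We determine here how rough the medium may be.

Section~\ref{sec:1} gives the assumptions. The symbol is measurable in $z$ and of
class $\Con^r$ in $x$, with $1\leq r<2$, where $\Con^1$ means Lipschitz. We assume
no homogeneity, no ellipticity, and nothing about the way $\Re a$ vanishes. In
this range of $r$ the bicharacteristics need not be unique.

Section~\ref{sec:2} contains the two main estimates, which are independent of the
Cauchy problem. The first is that a non-degenerate FIO of order zero, whose phase
has non-negative imaginary part and is of class $\Con^r$ in $x$ for some $r>1$, is
bounded on $L^2$ (Theorem~\ref{th:fio}). The second concerns Lipschitz phases
close to $x\cdot\xi$. At frequency $\lambda$ the norm is then at most
$\exp(C\sqrt{\log\lambda})$ (Propositions~\ref{pr:lip} and~\ref{pr:shell}).

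In Section~\ref{sec:3} the maximum principle turns these bounds into estimates
with constants close to one. With $\Delta=z'-z$ and a fixed choice of Sobolev
norms we obtain (Theorem~\ref{th:stab})
\begin{align*}
\|\G_{(z',z)}\|_{H^s\to H^s}&\leq1+C\Delta &&\text{if } r>1,\ 1-r<s<r,\\
\|\G_{(z',z)}\|_{H^s\to H^{s-\eps\Delta}}&\leq1+C_\eps\Delta
&&\text{if } r=1,\ 0<s<1,
\end{align*}
for all small $\eps>0$. In Section~\ref{sec:4} we show that the Cauchy problem is
well posed for Lipschitz symbols, with an arbitrarily small loss of derivatives
(Theorem~\ref{th:wp}). We then prove (Theorems~\ref{th:conv1} and~\ref{th:conv2})
\begin{align*}
\|\W_{\P,z}-U(z,0)\|_{H^1\to L^2}&\leq C_\eps\Delta_\P^{1-\eps}
&&\text{if } r=1,\\
\|\W_{\P,z}-U(z,0)\|_{H^{s+1}\to H^s}&\leq C\Delta_\P
&&\text{if } r>1,\ |s|<r-1 .
\end{align*}
The examples of Appendix~\ref{app} show that stability fails for every $r<1$, that
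$\G_{(z',z)}$ can be unbounded on $L^2$ for $r=1$, and that the rate one cannot be
improved. We do not decide whether the $\eps$ loss is necessary when $r=1$ and
$0<s<1$.

Products of many FIOs go back to Kumano-go and Taniguchi \cite{KT}, and the
averaged form \eqref{eq:G0} to \cite{NK}. The study begun in \cite{LR1} was
continued with wavefront sets in \cite{LRH}, improved rates of convergence in
\cite{LR2}, and systems in \cite{LR3}, in each case for symbols smooth in $x$.
Wave packet parametrices are available for real principal symbols of class
$C^{1,1}$ \cite{Smith,AHSU}. With damping, well-posedness is usually derived from
the sharp G\aa rding inequality. Versions for non-smooth symbols are found in
\cite{Taylor91,Tataru}; to our knowledge they do not reach $r$ close to one. Here
the energy inequality is deduced from the estimate of the propagator. Texier
\cite{Texier} has also derived G\aa rding inequalities from bounds on approximate
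flows, for smooth symbols.

The $L^2$ continuity of FIOs with smooth complex phases is due to Melin and
Sj\"ostrand \cite{MS}; see also H\"ormander \cite{H83}. Rough real phases are
studied in \cite{DSFS,Szeftel}. It is known to be useful to attach to a complex
phase $\varphi$ a real phase $\Re\varphi+t\Im\varphi$, for a suitable $t$
\cite{MS,Ruz}. We use all real $t$ at once, and reach $t=i$ by the
Phragm\'en--Lindel\"of principle, in the spirit of Stein's interpolation theorem.
The Lipschitz estimate is proved by an induction on scales and on dimension. One
half of it uses the factorization behind the butterfly algorithm \cite{CDY}. The
other half is a quantitative form of the argument that bounds the singular set of
a convex function \cite{AAC}.

We write $\Op(p)=p(x,D_x)$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
$\tau_wu=u(\cdot+w)$. The spectrum of a function is the support of its Fourier
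transform. Constants $C$ may change from line to line. They depend only on $n$,
$Z$, the exponents involved, and finitely many of the bounds in the hypotheses.

We fix smooth functions $\chi_j\geq0$ with $\sum_{j\geq0}\chi_j^2=1$, where
$\chi_0$ is supported in $|\xi|\leq2$ and, for $j\geq1$,
$\chi_j=\chi_1(2^{1-j}\cdot)$ is supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$. The
function $\tilde\chi_j=\sum_{|k-j|\leq1}\chi_k^2$ equals one on $\supp\chi_j$. The
space $H^s=H^s(\R^n)$ is given the Hilbert norm
\[
\|u\|_s^2=\sum_j2^{2js}\|\chi_j(D)u\|_{L^2}^2 ,
\]
which for $s=0$ is exactly the $L^2$ norm. The norm of $L(H^s,H^\sigma)$ is
written $\|\cdot\|_{s\to\sigma}$. A norm without subscript refers to $L^2$.

\section{The first-order equation with a rough symbol}\label{sec:1}

Let $\Con^0$ be the space of bounded Borel functions on $\R^n$. For $0<r\leq1$ let
$\Con^r$ be the space of bounded functions that are H\"older continuous with
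exponent $r$. For $1<r<2$ let it be the space of bounded functions with gradient
in $\Con^{r-1}$. A symbol $p$ belongs to $\Con^rS^m$ if
\[
\|\d_\xi^\beta p(\cdot,\xi)\|_{\Con^r}\leq C_\beta\langle\xi\rangle^{m-|\beta|}
\quad\text{for all }\beta .
\]
We shall use the following standard fact \cite[Chapter 13, \S9]{Taylor3}:
\begin{equation}\label{eq:rough}
\|\Op(p)\|_{s+m\to s}\leq C\qquad\text{if } p\in\Con^rS^m,\quad |s|<r\leq1 .
\end{equation}

\begin{asmpt}\label{as}
Let $1\leq r<2$. The function $a$ is Borel measurable on $[0,Z]\times\R^{2n}$, the
symbols $a(z,\cdot)$ form a bounded subset of $\Con^rS^1$, and $\Re a\geq0$.
\end{asmpt}

We set $A(z)=\Op(a(z,\cdot))$ and $\alpha=r-1$. A lower bound $\Re a\geq-C$ would
do as well, since adding a constant to $a$ multiplies the exact and the
approximate solutions by the same factor. The symbols of \cite{LR1} are therefore
included. We treat the two forms of the propagator together.

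\begin{definition}\label{def:G}
Let $\Delta=z'-z>0$. We set $\G_{(z',z)}=\Op(e^{-\Delta q})$, with one of the
following choices of $q$ and of an exponent $\gamma$.
\begin{enumerate}
\item[(a)] Averaged form: $q=\Delta^{-1}\int_z^{z'}a(t,\cdot)\,dt$ and $\gamma=1$.
\item[(b)] Frozen form: $q=a(z,\cdot)$. In this case we also assume that
$0<\gamma\leq1$ and that $|t-z|^{-\gamma}(a(t,\cdot)-a(z,\cdot))$ is bounded in
$\Con^{r-1}S^1$.
\end{enumerate}
We set $\G_{(z,z)}=I$ and define $\W_{\P,z}$ by \eqref{eq:W}.
\end{definition}

In both cases $q$ is bounded in $\Con^rS^1$ and $\Re q\geq0$.

The next lemma takes the place of a symbolic calculus. It reduces all the
commutators we need to those with $D_l=-i\d_{x_l}$, which are explicit.

\begin{lemma}\label{le:comm}
Let $|s|<1$. Let $B=\Op(p)$, where $p\in\Con^1S^0$ vanishes for
$\xi\notin\supp\chi_j$, and put
$\Gamma_s=\sum_l\|\Op(\d_{x_l}p)\|_{0\to s}$. The following estimates hold with
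constants independent of $p$, $j$ and $k$.
\begin{enumerate}
\item[(i)] If $m(\xi)$ is supported in $\supp\chi_k$ and
$|\d^\beta m|\leq C_\beta2^{-k|\beta|}$, then
\[
\|[m(D),B]\|_{0\to s}\leq C2^{-\max(j,k)}\Gamma_s .
\]
\item[(ii)] If $q\in\Con^1S^1$, then $\|\Op(q)B-\Op(qp)\|_{0\to s}\leq C\Gamma_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[D_l,B]=\Op(D_{x_l}p)$. Translations are isometries of $H^s$, so
differentiating $\tau_{tw}B\tau_{-tw}$ in $t$ gives
$\|[\tau_w,B]\|_{0\to s}\leq|w|\Gamma_s$. Write $m(D)=\int\check m(w)\tau_w\,dw$.
As $\int|w||\check m|\,dw\leq C2^{-k}$, this proves (i) for $k>j-4$.

For $k\leq j-4$ the commutator is $m(D)B\tilde\chi_j(D)$. Put
\[
m_l(\xi,\eta)=m(\xi)\tilde\chi_j(\eta)\frac{\xi_l-\eta_l}{|\xi-\eta|^2}
=\iint e^{iw\cdot\xi+iw'\cdot\eta}\,\check m_l(w,w')\,dw\,dw' .
\]
Rescaling $\xi$ by $2^k$ and $\eta$ by $2^j$ shows that
$\|\check m_l\|_{L^1}\leq C2^{-j}$. Since
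$\sum_l(\xi_l-\eta_l)m_l=m(\xi)\tilde\chi_j(\eta)$, we have
\[
m(D)B\tilde\chi_j(D)=\sum_l\iint\check m_l(w,w')\,\tau_w[D_l,B]\tau_{w'}\,dw\,dw',
\]
and (i) follows.

For (ii) write $q=\sum_{k\leq j+5}q\chi_k^2+q'$. Expanding $q\chi_k$ in a Fourier
series in $\xi$, as in \cite{CM}, we get
\[
q\chi_k^2=2^k\sum_{\nu\in\Z^n}q_{k\nu}(x)m_{k\nu}(\xi),\qquad
m_{k\nu}(\xi)=\chi_k(\xi)e^{i2^{-k}\nu\cdot\xi},
\]
where $\|q_{k\nu}\|_{\Con^1}$ decreases rapidly in $\nu$, uniformly in $k$. This
term contributes $2^k\sum_\nu q_{k\nu}[m_{k\nu}(D),B]$. Its norm is at most
$C2^{k-j}\Gamma_s$ by (i), and we can sum over $k\leq j+5$.

Next, $q'p=0$, and $q'=\sum_lq_l'\xi_l$ with $q_l'=q'\xi_l/|\xi|^2$ bounded in
$\Con^1S^0$. Therefore
\[
\Op(q')B=\sum_l\Op(q_l')\Big([D_l,B]
+\sum_{k\geq j+3}[\chi_k^2(D),B]\,\tilde\chi_j(D)D_l\Big).
\]
We conclude with \eqref{eq:rough} and (i).
\end{proof}

\section{Rough complex phases. Continuity properties}\label{sec:2}

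For a kernel $k(x,\xi)$ on a product $X\times E$ of measure spaces, $\|k\|$ denotes
the norm of the associated operator from $L^2(E)$ to $L^2(X)$. We start with two
elementary lemmas.

\begin{lemma}\label{le:sep}
Let $\pi$ be a measurable map from $E$ into a fixed compact set $F\subset\R^m$. Let
$g(x,\eta)$ be measurable in $x$ and smooth in $\eta$ on a fixed neighborhood of
$F$, with $|\d_\eta^\beta g|\leq C_\beta$. Then
$\|g(x,\pi(\xi))k(x,\xi)\|\leq C\|k\|$.
\end{lemma}

\begin{proof}
Cut $g$ off near $F$ and expand it in a Fourier series in $\eta$. This gives
$g(x,\pi(\xi))=\sum_\nu g_\nu(x)e_\nu(\xi)$, with $|e_\nu|=1$ and
$\sum_\nu\sup|g_\nu|\leq C$.
\end{proof}

\begin{lemma}\label{le:ibp}
Let $f\in C_c^\infty(\R^n)$ and $\rho,\delta>0$. Let $\Phi$ be smooth, and assume
that on $\supp f$
\[
\Im\Phi\geq0,\quad|\nabla\Phi|\geq\rho,\quad
|\d^\beta f|\leq C_\beta\delta^{-|\beta|},\quad
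|\d^\beta\nabla\Phi|\leq C_\beta\rho\,\delta^{-|\beta|},
\]
the last inequality being required for $|\beta|\geq1$. Then
$|\int e^{i\Phi}f|\leq C_m|\supp f|\,(1+\rho\delta)^{-m}$ for every $m$.
\end{lemma}

\begin{proof}
The vector field $v=-i\overline{\nabla\Phi}/|\nabla\Phi|^2$ satisfies
$v\cdot\nabla e^{i\Phi}=e^{i\Phi}$ and
$|\d^\beta v|\leq C_\beta\rho^{-1}\delta^{-|\beta|}$. If $\rho\delta\geq1$,
integrate by parts $m$ times.
\end{proof}

We first consider phases with a H\"older continuous gradient.

\begin{proposition}\label{pr:hol}
Let $1<r<2$. Let $\varphi$ be a function on $\R^{2n}$ with $\Im\varphi\geq0$ and
$\|\d_\xi^\beta\varphi(\cdot,\xi)\|_{\Con^r}\leq C_\beta$ for all $\beta$. Let
$g(x,\xi)$ be measurable and supported in a fixed ball, with
$|\d_\xi^\beta g|\leq C_\beta$. If $|\det\varphi''_{x\xi}|\geq c_0>0$ on $\supp g$,
then
\[
\|g\,e^{i\varphi/h}\|\leq Ch^{n/2},\qquad0<h\leq1 .
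\]
\end{proposition}

\begin{proof}
We may assume that $h$ is small. Put
\[
\delta=h^{1/r},\qquad\ell=h^{\alpha/(3r)},\qquad\text{so that } h=\delta\ell^3 .
\]

\emph{Step 1: reductions.} The matrix $\varphi''_{x\xi}$ is H\"older continuous. We
can thus cover $\supp g$ by boundedly many products $X\times Y$ of cubes of fixed
size, such that on each $3X\times3Y$ we have
$|\varphi''_{x\xi}-H|\leq\frac14|H^{-1}|^{-1}$ for a constant matrix $H$ with
$|H^{-1}|\leq C$. By Lemma~\ref{le:sep} it suffices to estimate the kernel
$e^{i\varphi/h}$ on $X\times Y$.

Convolve $\varphi$ in $x$ with an even, non-negative mollifier at scale $\delta$.
This preserves the bounds on $\varphi$ and the sign of $\Im\varphi$. It changes each
$\d_\xi^\beta\varphi$ by $O(\delta^r)=O(h)$, which is harmless by
Lemma~\ref{le:sep}. So we may assume that
$|\d_x^\beta\nabla_x\varphi|\leq C_\beta\delta^{-|\beta|}$. On $2X\times2Y$ we have,
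for some $c_1>0$, $|\det\varphi''_{x\xi}|\geq c_1$ and
\begin{equation}\label{eq:inj}
\begin{aligned}
|\nabla_x\varphi(x,\xi)-\nabla_x\varphi(x,\eta)|&\geq c_1|\xi-\eta|,\\
|\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(y,\xi)|&\geq c_1|x-y| .
\end{aligned}
\end{equation}
A non-negative function $f\in\Con^r$ satisfies
$0\leq f+w\cdot\nabla f+C|w|^r$ for all $w$, and hence
$|\nabla f|\leq Cf^{\alpha/r}$. It follows that
\begin{equation}\label{eq:gl}
|\nabla_{x,\xi}\Im\varphi|\leq\ell\quad\text{wherever }\Im\varphi\leq h^{1/2}.
\end{equation}

\emph{Step 2: one block.} Let $Q$ and $\omega$ be cubes of side $2\ell$ that meet $X$
and $Y$ respectively. For $\zeta\in\mathbb C$ put
$\varphi_\zeta=\Re\varphi+\zeta\Im\varphi$, and let $T_\zeta$ be the operator with
kernel $h^{-n/2}e^{i\varphi_\zeta/h}$ on $Q\times\omega$. It is an entire function
of $\zeta$. Since $\Im\varphi\geq0$,
\begin{equation}\label{eq:triv}
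\|T_\zeta\|\leq Ch^{-n/2}\quad\text{for }\Im\zeta\geq0 .
\end{equation}
We claim that $\|T_i\|\leq C$.

Let $H_\zeta$ be the mixed Hessian of $\varphi_\zeta$ at the center of
$Q\times\omega$, and let $P(\zeta)=\det H_\zeta$. This is a polynomial of degree at
most $n$, with bounded coefficients, and $|P(i)|\geq c_1$. For real $t$ put
$\mu=|P(t)|\langle t\rangle^{-n}\leq C$. The smallest singular value of $H_t$ is at
least $\mu\langle t\rangle/C$. On $Q\times2\omega$ the mixed Hessian of $\varphi_t$
differs from $H_t$ by at most $C\langle t\rangle\ell^\alpha$.

Suppose first that $\mu\geq C_0\ell^\alpha$, with $C_0$ large. For $x,y\in Q$ the
real function $\Phi=(\varphi_t(x,\cdot)-\varphi_t(y,\cdot))/h$ then satisfies, on
$2\omega$,
\[
|\nabla\Phi|\geq\rho:=\frac{\mu\langle t\rangle|x-y|}{Ch},\qquad
|\d^\beta\nabla\Phi|\leq C_\beta\frac\rho\mu\leq C_\beta\frac\rho\ell .
\]
Let $\tilde T_t$ be defined like $T_t$, with the indicator of $\omega$ replaced by a
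smooth cutoff supported in $2\omega$ and equal to one on $\omega$. By
Lemma~\ref{le:ibp} the kernel of $\tilde T_t\tilde T_t^*$ is bounded by
$C(\ell/h)^n(1+\mu\ell|x-y|/h)^{-n-1}$. Schur's test gives
$\|T_t\|\leq C\mu^{-n/2}$. If instead $\mu<C_0\ell^\alpha$, we use \eqref{eq:triv}.
For a fixed integer $m\geq3nr/(2\alpha^2)$ we obtain in both cases
\[
\mu^m\|T_t\|\leq C .
\]

Now the function
\[
\zeta\longmapsto P(\zeta)^m(\zeta+i)^{-nm}\,T_\zeta
\]
is holomorphic near the closed upper half-plane, and bounded there by
\eqref{eq:triv}. On the real axis its norm is at most $C$. By the
Phragm\'en--Lindel\"of principle the same bound holds at $\zeta=i$. This proves the
claim.

\emph{Step 3: summing the blocks.} Take smooth partitions of unity $f_Q(x)$ on $X$
and $f_\omega(\xi)$ on $Y$, at scale $\ell$, supported in cubes as above. Let
$S_{Q\omega}$ have the kernel $h^{-n/2}f_Qf_\omega e^{i\varphi/h}$. By Step 2,
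$\|S_{Q\omega}\|\leq C$. The operator $S_{Q\omega}^*S_{Q'\omega'}$ vanishes unless $Q$
meets $Q'$. Its kernel is
\[
h^{-n}f_\omega(\xi)f_{\omega'}(\eta)\int e^{i\Psi(x)/h}f_Qf_{Q'}\,dx,\qquad
\Psi(x)=\varphi(x,\eta)-\overline{\varphi(x,\xi)} .
\]
Assume that $\dist(\omega,\omega')\geq4\ell/c_1$. By \eqref{eq:inj} and
\eqref{eq:gl}, at each $x\in Q$ either $\Im\Psi\geq h^{1/2}$ or
$|\nabla\Psi|\geq2\ell$. Let $\vartheta$ be a smooth function on $\mathbb C^n$ that
vanishes for $|w|\leq1$ and equals one for $|w|\geq2$. The part of the integral
with the factor $1-\vartheta(\nabla\Psi/\ell)$ is $O(\exp(-h^{-1/2}))$. To the other
part we apply Lemma~\ref{le:ibp}, with $\rho=\ell/h$ and with $\delta\ell$ in place
of $\delta$. The product of these two numbers is $\ell^{-1}$. Hence
$\|S_{Q\omega}^*S_{Q'\omega'}\|=O(h^\infty)$.

The same argument, with $x$ and $\xi$ exchanged, applies to
$S_{Q\omega}S_{Q'\omega'}^*$. So for given $(Q,\omega)$ both products are
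$O(h^\infty)$ for all but boundedly many $(Q',\omega')$. There are $O(\ell^{-2n})$
blocks, and the Cotlar--Stein lemma \cite[Chapter VII]{Stein} completes the proof.
\end{proof}

For a Lipschitz phase the mixed Hessian need not be close to a constant on any
block, and Step 2 breaks down. We use a different argument, stated in the variable
$x/h$.

\begin{proposition}\label{pr:lip}
Let $B\subset\R^n$ be a fixed ball. Let $\Phi$ be continuous on $\R^n\times2B$ and
smooth in $\xi$, with $\Im\Phi\geq0$ and
\begin{align}
|\d_\xi^\beta(\Phi(x,\xi)-\Phi(y,\xi))|&\leq C_\beta|x-y|,\qquad|\beta|\geq1,
\label{eq:l1}\\
|\nabla_\xi\Re(\Phi(x,\xi)-\Phi(y,\xi))|&\geq c_0|x-y| .\label{eq:l2}
\end{align}
Then, for every cube $Q$ of side $R\geq2$, the kernel $e^{i\Phi}$ on $Q\times B$ has
norm at most $\exp(C\sqrt{\log R})$.
\end{proposition}

We shall pass from a cube to subcubes that are $K$ times smaller. At frequencies
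where $\nabla_\xi\Im\Phi$ varies little between the near-minimizers of
$\Im\Phi(\cdot,\xi)$, this costs a constant independent of $K$. The other
frequencies cost a power of $K$. But they lie close to sets of lower dimension, so
this price is paid at most $n$ times.

\begin{proof}
We may assume that $R$ is large. Let $K=\lceil\exp\sqrt{\log R}\,\rceil$ and
$J=\lceil\log R/\log K\rceil$. We consider cubes $Q$ of side $L=K^j$, with
$0\leq j\leq J$. Put
\[
p=\Im\Phi,\qquad p_Q(\xi)=\inf_{x\in Q}p(x,\xi),\qquad
k_Q(x,\xi)=e^{i\Phi(x,\xi)+p_Q(\xi)} .
\]
Thus $\sup_{x\in Q}|k_Q(x,\xi)|=1$. A set $E\subset B$ is called \emph{$L$-sparse} if
it has at most one point in each half-open cube of the grid $L^{-1}\Z^n$. It is
called \emph{$d$-flat} if there is a linear subspace $V$ of dimension $d$ such that
\[
\dist(\xi-\eta,V)\leq K^{-2d-1}|\xi-\eta|,\qquad\xi,\eta\in E .
\]
Let $\cN(Q,E)$ be the norm of the kernel $L^{-n/2}k_Q$ from $\ell^2(E)$ to $L^2(Q)$.
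It is subadditive in $E$. Let $M_d(L)$ be its supremum over cubes of side $L$ and
over $L$-sparse, $d$-flat sets. A $0$-flat set has at most one point, so
$M_0(L)\leq1$. The Hilbert--Schmidt norm gives $M_d(L)\leq CL^{n/2}$. We shall prove
that
\begin{equation}\label{eq:rec}
M_d(L)\leq CM_d(L/K)+K^CM_{d-1}(L)+1,\qquad1\leq d\leq n,\quad L\geq K^{n+2}.
\end{equation}

Iterating \eqref{eq:rec}, first in $L$ and then in $d$, gives
\[
M_n(K^J)\leq(C^JK^C)^n\leq\exp(C\sqrt{\log R}).
\]
This implies the proposition. Indeed, let $L=K^J\geq R$. The sets
$E_\eta=B\cap(\eta+L^{-1}\Z^n)$, $\eta\in[0,L^{-1})^n$, are $L$-sparse and $n$-flat.
Since $p_Q\geq0$,
\[
\Big\|\int_Be^{i\Phi}f\,d\xi\Big\|_{L^2(Q)}
\leq L^{n/2}M_n(L)\int\|f\|_{\ell^2(E_\eta)}\,d\eta\leq M_n(L)\|f\|_{L^2(B)} .
\]

To prove \eqref{eq:rec}, fix $Q$, $E$ and $V$, and let $\Pi$ be the orthogonal
projection on $V$. A \emph{cell} is a non-empty intersection $\omega$ of $E$ with a
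cube of the grid $(K/L)\Z^n$. Choose a point $\xi_\omega$ in each cell, and put
\begin{align*}
X_\omega&=\{x\in Q:\ p(x,\xi)\leq p_Q(\xi)+K\text{ for some }\xi\in\omega\},\\
v_\omega(x,y)&=L^{-1}\big(\nabla_\xi p(x,\xi_\omega)-\nabla_\xi p(y,\xi_\omega)\big).
\end{align*}
By \eqref{eq:l1}, $|v_\omega|\leq C$ on $Q\times Q$. Call $\omega$ \emph{good} if
$|\Pi v_\omega(x,y)|\leq1/K$ for all $x,y\in X_\omega$, and \emph{bad} otherwise. By
subadditivity we may assume that all cells are bad, or that all are good.

\emph{Bad cells.} For each cell choose $x_\omega,y_\omega\in X_\omega$ such that
$v_\omega:=v_\omega(x_\omega,y_\omega)$ satisfies $|\Pi v_\omega|>1/K$. Let
$\eps=K^{-2n-1}$. Split $E$ into at most $K^C$ classes, in such a way that distinct
points $\xi\in\omega$ and $\eta\in\omega'$ of one class satisfy
\begin{equation}\label{eq:class}
\frac K{\eps L}\leq|\xi-\eta|\leq\eps,\qquad
|x_\omega-x_{\omega'}|+|y_\omega-y_{\omega'}|\leq\eps L .
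\end{equation}
For the lower bound, color the grid $L^{-1}\Z^n$ periodically with $O((K/\eps)^n)$
colors. For the upper bounds, divide $B\times Q\times Q$ into $O(\eps^{-3n})$ parts.
It suffices to show that each class is $(d-1)$-flat.

Let $\xi$ and $\eta$ be as in \eqref{eq:class}, and let
$f=p(x_\omega,\cdot)-p(y_{\omega'},\cdot)$. By the definition of $X_\omega$ and
$X_{\omega'}$, we have $f\leq K$ at some point of $\omega$, and $f\geq-K$ at some
point of $\omega'$. As $|\nabla f|\leq CL$, it follows that $f(\eta)-f(\xi)\geq-CK$.
On the segment $[\xi,\eta]$ we have $\nabla f=Lv_\omega+O(\eps L)$, by \eqref{eq:l1}
and \eqref{eq:class}. Hence
\[
v_\omega\cdot(\eta-\xi)\geq-C\eps|\eta-\xi|-CK/L\geq-C\eps|\eta-\xi| .
\]
The function $p(y_\omega,\cdot)-p(x_{\omega'},\cdot)$ gives the same inequality for
$-v_\omega$. The vectors $v_\omega$ of one class differ by $O(\eps)$. If $v$ is one
of them, then $|v\cdot w|\leq C\eps|w|$ for every difference $w$ of two points of
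the class.

Let $V'=V\cap v^\perp$. Since $|\Pi v|>1/K$, this space has dimension $d-1$, and
\begin{align*}
\dist(w,V')&\leq\dist(w,V)+K|\Pi v\cdot w|\\
&\leq CK\big(\dist(w,V)+|v\cdot w|\big)\leq CK^{-2d}|w|\leq K^{-2d+1}|w| .
\end{align*}
So the class is $(d-1)$-flat, and $\cN(Q,E)\leq K^CM_{d-1}(L)$.

\emph{Good cells.} Divide $Q$ into $K^n$ cubes $Q'$ of side $L/K$, and write $x'$ for
the center of $Q'$. Call the pair $(Q',\omega)$ \emph{active} if $Q'$ meets
$X_\omega$. On the other pairs $|k_Q|\leq e^{-K}$. Together they contribute at most
$Ce^{-K}L^{n/2}\leq1$ to $\cN(Q,E)$, and we discard them.

For $x\in Q'$ and $\xi\in\omega$ we have the identity
\begin{equation}\label{eq:fact}
k_Q(x,\xi)=k_{Q'}(x,\xi_\omega)\,m_\omega(Q',\xi)\,e^{i(f_x(\xi)-f_x(\xi_\omega))},
\end{equation}
where $f_x=\Phi(x,\cdot)-\Phi(x',\cdot)$ and
\[
m_\omega(Q',\xi)=\exp\big[i\Phi(x',\xi)-i\Phi(x',\xi_\omega)
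+p_Q(\xi)-p_{Q'}(\xi_\omega)\big].
\]
By \eqref{eq:l1}, the function $(\eta,w)\mapsto f_x(\eta+Kw/L)-f_x(\eta)$ is bounded
with all its derivatives, for $\eta$ near $B$ and $w$ bounded. We apply
Lemma~\ref{le:sep} with $\pi(\xi)=(\xi_\omega,L(\xi-\xi_\omega)/K)$. It allows us to
omit the last factor in \eqref{eq:fact}, at the cost of a constant. Also, taking the
supremum of the modulus over $x\in Q'$ in \eqref{eq:fact} shows that
$|m_\omega|\leq C$.

Regard $m_\omega$ as a matrix, with rows indexed by the $Q'$ such that $(Q',\omega)$
is active, and columns indexed by $\xi\in\omega$. We claim that
\begin{equation}\label{eq:gate}
\|m_\omega\|\leq CK^{n/2}.
\end{equation}
Assume this for the moment. The points $\xi_\omega$ form an $(L/K)$-sparse, $d$-flat
set. For $b\in\ell^2(E)$ we therefore get, summing over active pairs,
\begin{multline*}
L^{-n}\sum_{Q'}\int_{Q'}\Big|\sum_\omega k_{Q'}(x,\xi_\omega)
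\sum_{\xi\in\omega}m_\omega(Q',\xi)b_\xi\Big|^2dx\\
\leq K^{-n}M_d(L/K)^2\sum_{Q',\omega}\Big|\sum_{\xi\in\omega}m_\omega(Q',\xi)b_\xi\Big|^2
\leq CM_d(L/K)^2\|b\|^2 .
\end{multline*}
This gives \eqref{eq:rec}.

It remains to prove \eqref{eq:gate}. The matrix has at most $K^n$ rows and $K^n$
columns. Let $x_*$ be the center of one of the cubes that index its rows, and put
\[
w_{Q'}=\nabla_\xi\Phi(x',\xi_\omega)-\nabla_\xi\Phi(x_*,\xi_\omega).
\]
Expand $\Phi(x',\cdot)-\Phi(x_*,\cdot)$ to first order at $\xi_\omega$. On $\omega$
the remainder is $O(K^2/L)=O(K^{-n})$. So $m_\omega$ differs by a matrix of norm
$O(1)$ from a matrix with bounded entries of the form
\begin{equation}\label{eq:mat}
\lambda(Q')\,\lambda'(\xi)\;e^{-\Im w_{Q'}\cdot(\xi-\xi_\omega)}\;
e^{i\Re w_{Q'}\cdot(\xi-\xi_\omega)} .
\end{equation}
The points $x'$ and $x_*$ are within $CL/K$ of $X_\omega$, the cell is good, and $E$
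is $d$-flat. Hence
\begin{align*}
|\Pi\Im w_{Q'}|&\leq CL/K,&|\Pi(\xi-\xi_\omega)|&\leq CK/L,\\
|(I-\Pi)\Im w_{Q'}|&\leq CL,&|(I-\Pi)(\xi-\xi_\omega)|&\leq C/L .
\end{align*}
Thus $\Im w_{Q'}\cdot(\xi-\xi_\omega)$ is a sum of $n$ products of a bounded function
of $Q'$ and a bounded function of $\xi$. Expanding the first exponential in
\eqref{eq:mat} in its power series, we see that it increases the norm by at most a
constant factor. That exponential is also bounded below, and therefore
$\sup|\lambda|\,\sup|\lambda'|\leq C$.

We are left with the last exponential, for which the bound is a large sieve
inequality. The points $y_{Q'}=\Re w_{Q'}$ lie in a ball $|y|\leq C_1L$, and they
are $c_0L/K$-separated by \eqref{eq:l2}. Take a Schwartz function $\vartheta$ with
compact spectrum and with $|\vartheta|\geq1$ on $|y|\leq C_1$. Put
$F(y)=\vartheta(y/L)\sum_{\xi\in\omega}b_\xi e^{iy\cdot(\xi-\xi_\omega)}$. Since $E$
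is $L$-sparse, Plancherel's theorem gives $\|F\|^2\leq CL^n\|b\|^2$. The spectrum of
$F$ lies in a ball of radius $CK/L$. By the Plancherel--P\'olya inequality,
\[
\sum_{Q'}|F(y_{Q'})|^2\leq C(K/L)^n\|F\|^2\leq CK^n\|b\|^2 .
\]
This proves \eqref{eq:gate} and the proposition.
\end{proof}

We now return to operators on $\R^n$. For the rest of the paper we set
\[
\mu_j=1\quad\text{if } r>1,\qquad\mu_j=\sqrt{1+j}\quad\text{if } r=1 .
\]

\begin{proposition}\label{pr:shell}
Let $\psi\in\Con^rS^1$ with $\Im\psi\geq0$, and let $g\in\Con^0S^0$. If $1<r<2$,
assume that $|\det(I+\psi''_{x\xi})|\geq c_0$ on $\supp g$. If $r=1$, assume that
the matrix $\psi''_{x\xi}$ has norm at most $\frac12$. Then
$\|\Op(ge^{i\psi}\chi_j)\|\leq e^{C\mu_j}$ for all $j\geq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:ibp} the Schwartz kernel of this operator is $O(|x-y|^{-n-1})$ for
$|x-y|\geq1+2\sup|\nabla_\xi\psi|$, uniformly in $j$. So it suffices to bound the
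operator from $L^2(\R^n)$ to $L^2(Q)$, uniformly over unit cubes $Q$. By
translation we may center $Q$ at the origin. The case $j=0$ is clear.

Let $h=2^{-j}$, use Plancherel's theorem, and replace $\xi$ by $\xi/h$. If $r>1$,
apply Proposition~\ref{pr:hol} to the phase $x\cdot\xi+h\psi(x,\xi/h)$, multiplied
by a non-negative cutoff equal to one near $Q\times\{\frac12\leq|\xi|\leq2\}$. If
$r=1$, remove the amplitude by Lemma~\ref{le:sep}, and cover the annulus by finitely
many small balls $B$. Then apply Proposition~\ref{pr:lip} to
$\Phi=x\cdot\xi+\psi(hx,\xi/h)$, with $R=2^j$.
\end{proof}

\begin{theorem}\label{th:fio}
Let $1<r<2$ and $\varphi=x\cdot\xi+\psi$, where $\psi\in\Con^rS^1$ and
$\Im\psi\geq0$. Let $g\in\Con^{r-1}S^0$. Assume that on $\supp g$ we have
$|\det\varphi''_{x\xi}|\geq c_0$, and also $|\nabla_x\varphi|\geq c_0|\xi|$ when
$|\xi|\geq1$. Then the operator
\[
u\longmapsto(2\pi)^{-n}\int e^{i\varphi(x,\xi)}g(x,\xi)\hat u(\xi)\,d\xi
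\]
is bounded on $H^s$ for $|s|<r-1$, and in particular on $L^2$.
\end{theorem}

Note that $\psi$ need not be small. When $g$ has compact support in $x$, the form
$x\cdot\xi+\psi$ of the phase is therefore no restriction.

\begin{proof}
Let $T_j=\Op(ge^{i\psi}\chi_j)$ and $h=2^{-j}$. The operator is
$\sum_jT_j\chi_j(D)$. By Schur's test it suffices to show that
\begin{equation}\label{eq:off}
\|\chi_k(D)T_j\|\leq C2^{-\alpha|j-k|}.
\end{equation}
We know that $\|T_j\|\leq C$. The two lower bounds on $\varphi$ persist, with
$c_0/2$, in a fixed neighborhood of $\supp g$ in the $x$ variable. So
Proposition~\ref{pr:shell} applies to all the amplitudes below.

For $|w|/h$ small, $(\tau_w-I)T_j$ has the same form as $T_j$, with amplitude
\[
\big(g(x+w,\xi)e^{i\varphi(x+w,\xi)-i\varphi(x,\xi)}-g(x,\xi)\big)\tilde\chi_j(\xi).
\]
This is $O((|w|/h)^\alpha)$ in $\Con^0S^0$. Thus
$\|(\tau_w-I)T_j\|\leq C(|w|/h)^\alpha$, a bound that is trivial for larger $w$. For
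$k>j$ the convolution kernel of $\chi_k(D)$ has integral zero, and \eqref{eq:off}
follows.

Now let $k<j$. We may assume that $j$ is large. The vector
$v=-ig\tilde\chi_j\overline{\nabla_x\varphi}/|\nabla_x\varphi|^2$ is $O(h)$ in
$\Con^\alpha S^0$. Let $v^\sharp$ be its mollification in $x$ at scale $h$. On
$\supp\chi_j$,
\[
ge^{i\varphi}=\dv_x(v^\sharp e^{i\varphi})
+\big(i(v-v^\sharp)\cdot\nabla_x\varphi-\dv_xv^\sharp\big)e^{i\varphi}.
\]
In $\Con^0S^0$ the amplitude $v^\sharp$ is $O(h)$, and the last amplitude is
$O(h^\alpha)$. Hence $\|\chi_k(D)T_j\|\leq C(2^kh+h^\alpha)$, which gives
\eqref{eq:off}.
\end{proof}

\section{The thin-slab propagator. Stability and consistency}\label{sec:3}

In this section $\G=\Op(e^{-\Delta q})$, where $q$ ranges over a bounded subset of
$\Con^rS^1$, $\Re q\geq0$, and $0<\Delta\leq\Delta_0$. The number $\Delta_0\leq1$ is
small and depends only on the bounds on $q$. The operator is defined first on $L^2$
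functions with compact spectrum, and then by continuity.

\begin{proposition}\label{pr:sharp}
If $f\in L^2$ has its spectrum in $\supp\chi_j$, then
\begin{align}
\|\G f\|&\leq e^{C\mu_j\Delta}\|f\|,\label{eq:sharp}\\
\Re(\Op(q)f,f)&\geq-C\mu_j\|f\|^2.\label{eq:gard}
\end{align}
\end{proposition}

\begin{proof}
Write $q\tilde\chi_j=c-ib$, with $b$ real and $c\geq0$. For real $t$ and complex
$\zeta$ put
\[
\psi=tb+\zeta c,\qquad T(t,\zeta)=\Op(e^{i\psi}).
\]
Then $\G f=T(\Delta,i\Delta)f$. Since $b$ and $c$ have compact support in $\xi$,
$T(t,\zeta)$ is an entire function of $\zeta$ with values in $L(L^2)$. Choose
$\tau>0$, independent of $j$, such that $|\psi''_{x\xi}|\leq\frac12$ for
$|t|,|\zeta|\leq\tau$. The symbol $e^{i\psi}$ equals one outside a bounded number of
dyadic shells. So Proposition~\ref{pr:shell} gives
\begin{equation}\label{eq:arc}
\log\|T(t,\zeta)\|\leq C\mu_j,\qquad|t|,|\zeta|\leq\tau,\quad\Im\zeta\geq0 .
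\end{equation}

Let $\zeta$ be real. Then $TT^*-I$ has the kernel
\[
(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\big(e^{i\psi(x,\xi)-i\psi(y,\xi)}-1\big)\,d\xi .
\]
Each derivative in $t$ or $\zeta$ brings down a factor $i(b(x,\xi)-b(y,\xi))$ or
$i(c(x,\xi)-c(y,\xi))$. These factors are supported in $\supp\tilde\chi_j$, and their
$\xi$-derivatives of order $\beta$ are $O(2^{j-j|\beta|}|x-y|)$. Apply
Lemma~\ref{le:ibp} to the full phase, with $\rho=|x-y|/2$ and $\delta=2^j$. It shows
that the first and second derivatives of the kernel in $(t,\zeta)$ are bounded by
$C2^{jn}(1+2^j|x-y|)^{-n-1}$. By Schur's test and Taylor's formula,
\begin{equation}\label{eq:TT}
TT^*=I+\zeta S+O(|t|+\zeta^2),
\end{equation}
where $S$ is self-adjoint and independent of $(t,\zeta)$, and $\|S\|\leq C$.

We remove the linear term by setting $F(\zeta)=e^{-\zeta S/2}T(\Delta,\zeta)$. The
function $\log\|F\|$ is subharmonic. By \eqref{eq:TT} it is at most
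$C_1(\Delta+\zeta^2)$ on $[-\tau,\tau]$. By \eqref{eq:arc} it is at most $C\mu_j$ on
the upper half-disc of radius $\tau$. The harmonic function
$\varpi(\zeta)=\frac2\pi\arg\frac{\tau+\zeta}{\tau-\zeta}$ equals zero on the diameter
of this half-disc and one on its arc. The maximum principle gives
\[
\log\|F(\zeta)\|\leq C_1\big(\Delta+\Re(\zeta^2)\big)+C\mu_j\varpi(\zeta).
\]
At $\zeta=i\Delta$ we have $\varpi\leq4\Delta/(\pi\tau)$, and $e^{-\zeta S/2}$ is
unitary. This proves \eqref{eq:sharp}. Differentiating at $\Delta=0$ gives
\eqref{eq:gard}.
\end{proof}

We shall apply Lemma~\ref{le:comm} to $B=\G\chi_j(D)$. Its symbol
$p=e^{-\Delta q}\chi_j$ satisfies $\d_{x_l}p=-\Delta(\d_{x_l}q)p$. Hence
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_\theta&\leq C\Delta2^{j(1+\theta)}&&\text{if } r>1,\ |\theta|<\alpha,\\
\Gamma_0&\leq C\Delta2^je^{C\mu_j\Delta}&&\text{if } r=1 .
\end{aligned}
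\end{equation}
The first line follows from Theorem~\ref{th:fio}. The second follows from
\eqref{eq:sharp} and Lemma~\ref{le:sep}.

\begin{theorem}\label{th:stab}
\begin{enumerate}
\item[(i)] If $r>1$ and $1-r<s<r$, then $\|\G\|_{s\to s}\leq1+C\Delta$.
\item[(ii)] If $r=1$, $\eps>0$ and $2\eps\leq s\leq1-\eps$, then
$\|\G\|_{s\to s-\eps\Delta}\leq1+C_\eps\Delta$, uniformly in $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ have compact spectrum, and put $u_j=\chi_j(D)u$. Then
\begin{equation}\label{eq:split}
\chi_k(D)\G u=\G u_k+\sum_jB_{kj}u_j,\qquad B_{kj}=[\chi_k(D),\G\chi_j(D)] .
\end{equation}

In case (i), choose $\theta$ with $|\theta|<\alpha$ and $0<s-\theta<1$.
Lemma~\ref{le:comm}(i) and \eqref{eq:Gamma} give
\[
\|B_{kj}\|\leq C\Delta\min(1,2^{j-k})\,2^{(j-k)\theta}.
\]
Here we use $\Gamma_0$ when $|j-k|\leq1$. Otherwise we use $\Gamma_\theta$, noting
that $B_{kj}=\chi_k(D)\G\chi_j(D)$ in that case. Thus
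$2^{(k-j)s}\|B_{kj}\|\leq C\Delta2^{-\kappa|j-k|}$ for some $\kappa>0$. Multiply
\eqref{eq:split} by $2^{ks}$ and take the norm in $\ell^2(L^2)$. The first term
contributes at most $e^{C\Delta}\|u\|_s$, by \eqref{eq:sharp}. The sum contributes
at most $C\Delta\|u\|_s$.

In case (ii), put $\sigma=s-\eps\Delta\in[\eps,1-\eps]$. Since $\mu_j=o(j)$, we have
$e^{C\mu_j\Delta}\leq e^{C_\eps\Delta}2^{j\eps\Delta}$. The same estimates now give
\[
2^{k\sigma}\|\chi_k(D)\G u\|\leq e^{C_\eps\Delta}2^{ks}\|u_k\|
+C_\eps\Delta\sum_j2^{-\eps|j-k|}2^{js}\|u_j\| ,
\]
and we take the $\ell^2$ norm in $k$.
\end{proof}

\begin{remark}
If $r=1$ and $\Re q=0$, then \eqref{eq:TT} gives \eqref{eq:sharp} with $\mu_j$
replaced by $1$. Without damping we therefore have $\|\G\|_{s\to s}\leq1+C\Delta$ for
Lipschitz symbols and $0<s<1$.
\end{remark}

We next measure how far $\G_{(z',z)}$ is from solving the equation. If $v\in L^2$ has
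compact spectrum, then $z'\mapsto\G_{(z',z)}v$ is Lipschitz with values in $H^1$. For
almost every $z'$ we put
\[
\cR_{(z',z)}v=(\d_{z'}+A(z'))\G_{(z',z)}v .
\]

\begin{proposition}\label{pr:cons}
Let $\Delta=z'-z\leq\Delta_0$. If $r>1$ and $|s|<r-1$, then
$\|\cR_{(z',z)}\|_{s+1\to s}\leq C\Delta^\gamma$. If $r=1$ and $\eps>0$, then
$\|\cR_{(z',z)}\|_{1+\eps\to0}\leq C_\eps\Delta^\gamma$.
\end{proposition}

\begin{proof}
Write $a'=a(z',\cdot)$. In the averaged form,
\[
\cR=\Op(a')\G-\Op(a'e^{-\Delta q}).
\]
We estimate $\cR\chi_j(D)$ by Lemma~\ref{le:comm}(ii) and \eqref{eq:Gamma}. In the
frozen form there is the additional term $\Op((a'-q)e^{-\Delta q})$, where
$a'-q=O(\Delta^\gamma)$ in $\Con^{r-1}S^1$. To this term we apply
Theorem~\ref{th:fio} if $r>1$, and Proposition~\ref{pr:shell} if $r=1$.

For $r=1$ we obtain $\|\cR\chi_j(D)\|\leq C\Delta^\gamma2^je^{C\mu_j}$, and we sum
over $j$. For $r>1$ we obtain
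\[
\|\chi_k(D)\cR\chi_j(D)\|\leq C\Delta^\gamma2^j2^{(j-k)\theta},\qquad|\theta|<\alpha .
\]
Take $\theta>s$ when $k\geq j$ and $\theta<s$ when $k<j$, and apply Schur's test.
\end{proof}

\section{The solution operator. Convergence of the products}\label{sec:4}

We begin with $r=1$, and we first construct the solution operator. Let
$0\leq t_0<t_1\leq Z$ and $f\in L^1([t_0,t_1],L^2)$. By a \emph{solution} of
$\d_zu+Au=f$ we mean a function that, for some $s\in(0,1)$, is bounded in $H^s$, is
absolutely continuous in $H^{s-1}$, and satisfies the equation almost everywhere.
This makes sense by \eqref{eq:rough}. The next proof uses a Sobolev exponent that
decreases with $z$, as in \cite{CL}.

\begin{lemma}\label{le:en}
Let $0<\sigma'<\sigma<s<1$. Let $u$ be a solution on $[t_0,t_1]$ that is bounded in
$H^s$. Then for all $\Lambda\geq1$
\[
\|u(t_1)\|_{\sigma'}\leq C\Big(\|u(t_0)\|_\sigma
+\Lambda^\sigma\int_{t_0}^{t_1}\|f\|\,dz+\Lambda^{\sigma-s}\sup_z\|u(z)\|_s\Big).
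\]
\end{lemma}

\begin{proof}
The function $u_k=\chi_k(D)u$ is absolutely continuous in $L^2$, and
\[
\d_zu_k+Au_k=\chi_k(D)f-\sum_j[\chi_k(D),A\chi_j(D)]u_j .
\]
For $B=A\chi_j(D)$ we have $\Gamma_0\leq C2^j$ by Lemma~\ref{le:sep}. So
Lemma~\ref{le:comm}(i) bounds the commutator by $C\min(1,2^{j-k})$. Put
\[
\sigma(z)=\sigma-(\sigma-\sigma')(z-t_0)/Z,\qquad y_k(z)=2^{k\sigma(z)}\|u_k(z)\| .
\]
We now use \eqref{eq:gard}. The quantity $C\mu_j-k(\sigma-\sigma')Z^{-1}\log2$, for
$j=k$, is bounded above uniformly in $k$. With $\kappa=\min(\sigma',1-\sigma)$ we
therefore get
\[
\frac{dy_k}{dz}\leq C\sum_j2^{-\kappa|j-k|}y_j+2^{k\sigma}\|\chi_k(D)f\| .
\]
Integrate this for the $k$ with $2^k\leq\Lambda$, and take the $\ell^2$ norm. The
remaining $y_k$ have $\ell^2$ norm at most $\Lambda^{\sigma-s}\|u(z)\|_s$. Gronwall's
lemma, applied to $\|u(z)\|_{\sigma(z)}$, gives the result.
\end{proof}

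\begin{theorem}\label{th:wp}
Let Assumption~\ref{as} hold with $r=1$. Let $t_0\in[0,Z)$ and $u_0\in H^s$, with
$0<s\leq1$. There is exactly one solution $u(z)=U(z,t_0)u_0$ of $\d_zu+Au=0$ on
$[t_0,Z]$ with $u(t_0)=u_0$. Moreover, uniformly in $z$ and $t_0$,
\[
\|U(z,t_0)\|_{s\to\sigma}\leq C,\qquad0\leq\sigma<s .
\]
\end{theorem}

\begin{proof}
We may assume that $0<\sigma<s<1$. Uniqueness follows from Lemma~\ref{le:en}, with
$f=0$ and $\Lambda\to\infty$.

For $\lambda\geq1$ the symbols $a\chi_0(\xi/\lambda)$ satisfy Assumption~\ref{as}
uniformly. They define bounded operators on $H^s$, so the corresponding ordinary
differential equations have solutions $u^\lambda$ in $H^s$ with
$u^\lambda(t_0)=u_0$. By Lemma~\ref{le:en},
$\|u^\lambda(z)\|_\sigma\leq C\|u_0\|_s$ for each $\sigma<s$, uniformly in $\lambda$.
By \eqref{eq:rough} the $u^\lambda$ are uniformly Lipschitz in $H^{\sigma-1}$. Along a
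subsequence, $u^\lambda(z)$ thus converges weakly in $H^\sigma$ for every $z$. The
function $\chi_0(D/\lambda)u^\lambda(z)$ has the same weak limit, and we can pass to
the limit in the integrated equation.
\end{proof}

By uniqueness, $U(z'',z')U(z',z)=U(z'',z)$. From now on we assume that
$\Delta_\P\leq\Delta_0$. All the estimates are uniform in $\P$ and in $z\in[0,Z]$.
Applying Theorem~\ref{th:stab}(ii) to each factor of \eqref{eq:W}, we lose at most
$\eps Z$ derivatives in all. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:Wb}
\|\W_{\P,z}\|_{s\to\sigma}\leq C,\qquad0\leq\sigma<s\leq1 .
\end{equation}
The same bound holds for each $\G_{(z',z)}$. Recall that $\gamma=1$ for the averaged
propagator.

\begin{theorem}\label{th:conv1}
Let Assumption~\ref{as} hold with $r=1$. If $0\leq\sigma<s\leq1$ and
$0\leq\theta<s-\sigma$, then
\[
\|\W_{\P,z}-U(z,0)\|_{s\to\sigma}\leq C\Delta_\P^{\gamma\theta}.
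\]
\end{theorem}

\begin{proof}
Fix a small $\eps>0$. We first show that, on a slab of thickness $\Delta=z'-z$,
\begin{equation}\label{eq:local}
\|\G_{(z',z)}-U(z',z)\|_{1-\eps\to\eps}\leq C\Delta^{1+\gamma-8\eps}.
\end{equation}
Let $\|v\|_{1-\eps}=1$ and $\Lambda=\Delta^{-2}$. Put $v'=\chi_0(D/\Lambda)v$ and
$v''=v-v'$. Both operators in \eqref{eq:local} are bounded from $H^{2\eps}$ to
$H^\eps$. So the contribution of $v''$ is $O(\Lambda^{3\eps-1})$.

The function $e(t)=(\G_{(t,z)}-U(t,z))v'$, $z\leq t\leq z'$, is bounded by $C$ in
$H^{1-2\eps}$, and it vanishes at $t=z$. It solves the equation with right-hand side
$f=\cR_{(t,z)}v'$. By Proposition~\ref{pr:cons},
\[
\|f\|\leq C\Delta^\gamma\|v'\|_{1+\eps}\leq C\Delta^\gamma\Lambda^{2\eps}.
\]
Lemma~\ref{le:en}, with the exponents $\eps<2\eps<1-2\eps$, now gives
$\|e(z')\|_\eps\leq C(\Delta^{1+\gamma}\Lambda^{4\eps}+\Lambda^{4\eps-1})$. This
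proves \eqref{eq:local}.

Adding the point $z$ to the subdivision does not change $\W_{\P,z}$, so we may assume
that $z=z_k$. Then
\[
\W_{\P,z}-U(z,0)=\sum_{i<k}U(z,z_{i+1})
\big(\G_{(z_{i+1},z_i)}-U(z_{i+1},z_i)\big)\W_{\P,z_i}.
\]
We read each term as a map $H^1\to H^{1-\eps}\to H^\eps\to L^2$. By \eqref{eq:Wb},
\eqref{eq:local} and Theorem~\ref{th:wp},
\begin{equation}\label{eq:10}
\|\W_{\P,z}-U(z,0)\|_{1\to0}\leq C\sum_i(z_{i+1}-z_i)^{1+\gamma-8\eps}
\leq C\Delta_\P^{\gamma-8\eps}.
\end{equation}

Finally, choose $\theta'$ with $\theta<\theta'<s-\sigma$. Put
$s_0=(s-\theta')/(1-\theta')$ and $\sigma_0=\sigma/(1-\theta')$, so that
$0\leq\sigma_0<s_0\leq1$. The difference $\W_{\P,z}-U(z,0)$ is uniformly bounded from
$H^{s_0}$ to $H^{\sigma_0}$. Interpolation with \eqref{eq:10} bounds its norm from
$H^s$ to $H^\sigma$ by $C\Delta_\P^{(\gamma-8\eps)\theta'}$. It remains to take
$\eps$ small.
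\end{proof}

As soon as $r>1$ the losses disappear.

\begin{theorem}\label{th:conv2}
Let Assumption~\ref{as} hold with $r>1$, and let $1-r<s<r$. Then $\W_{\P,z}$ and
$U(z,0)$ are uniformly bounded on $H^s$, and $\W_{\P,z}$ converges strongly to
$U(z,0)$ on $H^s$ as $\Delta_\P\to0$. If $0\leq\theta\leq1$ and $s+\theta<r$, then
\[
\|\W_{\P,z}-U(z,0)\|_{s+\theta\to s}\leq C\Delta_\P^{\gamma\theta}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:stab}(i), $\|\W_{\P,z}\|_{s\to s}\leq e^{CZ}$. Let $v\in L^2$ have
compact spectrum. By Theorem~\ref{th:conv1}, $\W_{\P,z}v$ tends to $U(z,0)v$ in
$L^2$. Hence $\|U(z,0)v\|_s\leq e^{CZ}\|v\|_s$, and $U(z,0)$ extends to $H^s$. This
settles the case $\theta=0$.

Let $\theta=1$, so that $|s|<\alpha$. Apply Theorem~\ref{th:stab}(i) with
$q=a(z,\cdot)$, and differentiate at $\Delta=0$. This gives
\[
\Re(A(z)u,u)_s\geq-C\|u\|_s^2
\]
for $u$ with compact spectrum, and then for $u\in H^{s+1}$ by \eqref{eq:rough}. The
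identity
\[
\G_{(z',z)}w=w+\int_z^{z'}\big(\cR_{(t,z)}-A(t)\G_{(t,z)}\big)w\,dt
\]
extends by density to $w\in H^{s+1}$, as an identity in $H^s$. So
$e(z)=(\W_{\P,z}-U(z,0))v$ is bounded in $H^{s+1}$ and Lipschitz in $H^s$. On
$(z_i,z_{i+1})$ it satisfies $(\d_z+A)e=\cR_{(z,z_i)}\W_{\P,z_i}v$. By
Proposition~\ref{pr:cons},
\[
\frac d{dz}\|e\|_s\leq C\|e\|_s+C\Delta_\P^\gamma\|v\|_{s+1},\qquad e(0)=0 .
\]
Gronwall's lemma gives the estimate for $\theta=1$.

For $0<\theta<1$ the conditions on $s$ allow us to write
$s=(1-\theta)s_0+\theta s_1$, with $-\alpha<s_0<1+\alpha$ and $|s_1|<\alpha$, and we
interpolate. Strong convergence follows by density.
\end{proof}

\appendix
\section{Examples showing the optimality of the results}\label{app}

We take $Z=1$ and $N$ equal steps $\Delta=1/N$. If $a=iV(x)\cdot\xi$, with $V$ a real
vector field, then $\G u(x)=u(x-\Delta V(x))$.

\paragraph{Instability below Lipschitz regularity.}
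Let $0<r<1$. Choose $V\in\Con^r$ with $V(x)=|x|^{r-1}x$ for $|x|\leq1$. Put
$x'=x-\Delta V(x)$ and $\kappa=\Delta^{1/(1-r)}$. If $\kappa\leq|x|\leq1$, then
\[
|x'|^{1-r}=|x|^{1-r}(1-\Delta|x|^{r-1})^{1-r}\leq|x|^{1-r}-(1-r)\Delta .
\]
If $|x|\leq\kappa$, then $|x'|\leq\Delta|x|^r\leq\kappa$. After $N$ steps the ball
$|x|^{1-r}\leq1-r$ is thus mapped into the ball $|x|\leq\kappa$. For a Schwartz
function $u$, it follows that $\W_{\P,1}u$ tends to the constant $u(0)$ on a fixed
ball. So the products are not uniformly bounded from $H^s$ to $L^2$ for any
$s\leq n/2$, and \eqref{eq:Wb} fails.

\paragraph{Unboundedness on $L^2$ for a Lipschitz symbol.}
We adapt an example of Ching \cite{Ching}. Let $0\leq\vartheta\leq1$ be smooth,
supported in $|\xi-e_1|\leq\frac12$, and equal to one for $|\xi-e_1|\leq\frac14$. The
symbol
\[
a=1+\sum_{k\geq1}e^{-i4^kx_1}\vartheta(4^{-k}\xi)
\]
belongs to $\Con^1S^1$, and $\Re a\geq0$. Let $f$ have its spectrum in the unit ball,
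and put $u=\sum_{k=1}^Je^{i4^kx_1}f$. Then $\|u\|=\sqrt J\,\|f\|$, and
\[
\G u=e^{-\Delta}\sum_{k=1}^J\exp(-\Delta e^{-i4^kx_1})\,e^{i4^kx_1}f .
\]
The part of $\G u$ with spectrum in the unit ball is $-J\Delta e^{-\Delta}f$. Hence
$\G$ is unbounded on $L^2$ for every $\Delta>0$. In particular, the $L^2$ statements
of Theorems~\ref{th:fio}, \ref{th:stab}(i) and~\ref{th:conv2} do not extend to $r=1$.

\paragraph{The rates of convergence.}
Let $V\in C_c^\infty$, with $V(x)=x$ for $|x|\leq1$. Let $u=e^{iNx_1}f$, where
$f\neq0$ is smooth and supported in $|x|\leq\frac14$. For large $N$ we have
$\W_{\P,1}u(x)=u((1-1/N)^Nx)$, while $U(1,0)u(x)=u(x/e)$. The difference is
$e^{iNx_1/e}f_N(x)$, where $f_N$ tends to $(e^{-ix_1/(2e)}-1)f(x/e)$ in $C_c^\infty$.
Therefore
\[
\|\W_{\P,1}-U(1,0)\|_{s+\theta\to s}\geq\Delta^\theta/C .
\]

For the frozen form with $\gamma<1$, take
$a=i\xi_1\sum_{k\geq0}2^{-\gamma k}\cos(2\pi2^kz)$ and $N=2^m$. Then $U(1,0)=I$,
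whereas $\W_{\P,1}$ is a translation of length
$\sum_{k\geq m}2^{-\gamma k}=\Delta^\gamma/(1-2^{-\gamma})$. The error from
$H^{s+\theta}$ to $H^s$ is at least $\Delta^{\gamma\theta}/C$. So none of the rates
in Theorem~\ref{th:conv2} can be improved.

\end{document}
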